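\documentclass[11pt]{article}
\usepackage[width=17cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title{The Riemann--Hilbert problem for logarithmic flat connections\\ along free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

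\begin{abstract}
We show that Deligne's extension theorem fails for Saito free divisors. For every indecomposable free hyperplane arrangement of rank at least four, and for the discriminant of every irreducible finite Coxeter group of rank at least four or of type $H_3$, we construct an irreducible unitary local system on the complement which does not come from any logarithmic flat connection on a vector bundle. This applies to the braid groups and the pure braid groups on five or more strands. As a consequence, we determine the free arrangements for which the Riemann--Hilbert problem is solvable, apart from those with certain factors of rank three. The proof rests on two results: a classification of the logarithmic extensions of local systems induced from Kummer covers, and a degeneration theorem which compares these extensions with line bundles on Hirzebruch's surfaces of positive signature.
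\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the existence of flat connections with prescribed monodromy and with logarithmic poles along a singular hypersurface. On a disc the question is trivial. Every invertible matrix has the form $\exp(2\pi i A)$, and so it is the monodromy of the Fuchsian equation
\[
z\frac{ds}{dz}=As.
\]
In several variables, let $D\subset\C^n$ be a hypersurface which is homogeneous for some positive weights. We call a representation $\rho:\pi_1(\C^n\setminus D)\to GL(r,\C)$ \emph{realizable} if, on some neighbourhood of the origin, it is the monodromy of a flat connection on a vector bundle with logarithmic poles along $D$. We say that the \emph{Riemann--Hilbert problem is solvable} for $D$ if every representation is realizable.

The problem is solvable for normal crossing divisors, by Deligne \cite{Deligne}, and for plane curves, by Kita \cite{Kita} and Mebkhout \cite[Theorem 10.3-3]{Mebkhout}. These are the two basic examples of Saito's free divisors \cite{Saito}. For weighted homogeneous free divisors, Bischoff \cite{Bischoff} put all logarithmic flat connections into normal form and showed that they are parametrized by algebraic quotient stacks. The Riemann--Hilbert problem asks whether these stacks account for all local systems. It also governs the scope of the work of Calder\'on-Moreno and Narv\'aez Macarro \cite{CN}, who describe intersection $\mathcal D$-modules starting from a logarithmic connection.

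The problem is taken up in \cite{Castling}, where one finds logarithmic connections, defined away from the singular locus of a free divisor, which do not extend across it. As is pointed out there, this is a different question. A local system has infinitely many logarithmic extensions over the smooth part of $D$, and bad ones exist even for normal crossings. To answer the Riemann--Hilbert problem negatively, one must exclude all of them. To our knowledge this has not been done for any free divisor.

As an example, let $D\subset\C^4$ be the set of polynomials
\[
z^5+a_2z^3+a_3z^2+a_4z+a_5
\]
with a repeated root. This is a free divisor, and the fundamental group of its complement is the braid group on five strands. We will see that this group has irreducible unitary representations which are not realizable. In fact this behaviour is the rule. Call a hyperplane arrangement \emph{indecomposable} if it is neither a product nor a parallel connection of arrangements of smaller rank (Definition \ref{def:dec}). For an arrangement $\A$, set
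\[
\kappa(\A)=|\A|-\sum_p(\nu_p-2),
\]
where $p$ runs over the flats of codimension two and $\nu_p$ is the number of hyperplanes containing $p$.

\begin{theorem}\label{thm:main}
Let $D\subset\C^n$ be one of the following free divisors:
\begin{enumerate}
\item an indecomposable free arrangement of rank $n\geq4$,
\item a free arrangement $\A$ of rank $3$ with $\kappa(\A)<0$,
\item the discriminant of an irreducible finite Coxeter group of rank $n\geq 4$ or of type $H_3$.
\end{enumerate}
Then $\pi_1(\C^n\setminus D)$ has an irreducible unitary representation which is not realizable.
\end{theorem}

The theorem covers the braid groups and pure braid groups on at least five strands, the discriminants of all simple singularities with Milnor number at least four, and one of Sekiguchi's free divisors in $\C^3$ \cite{Sekiguchi}. Every free arrangement can be broken into indecomposable \emph{factors}, and we obtain the following converse to the theorems of Deligne, Kita and Mebkhout.

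\begin{theorem}\label{thm:class}
Let $\A$ be a free arrangement which has no factor of rank three with $0\leq\kappa\leq2$. Then the Riemann--Hilbert problem is solvable for $\A$ if and only if all of its factors have rank at most two.
\end{theorem}

We do not settle the excluded case, whose simplest instance is the arrangement of type $A_3$ (see Remark \ref{rem:open}).

These results are of a different nature from Bolibruch's counterexample to Hilbert's twenty-first problem \cite{AB}. That obstruction is global, and it disappears for irreducible representations. For arrangements there is also a more restrictive problem, in which the connection must have the form $d-\sum A_H\,d\log\alpha_H$ with constant matrices $A_H$ \cite{Aomoto,Hain,AH}. Our representations have no realization of this form either.

The representations are induced from characters on the Kummer cover of the arrangement, which we introduce in Section \ref{sec:kummer}. In Theorem \ref{thm:lattices} we show that, for a very general character, all logarithmic extensions are given by a set of integers for each boundary component of the cover. In Section \ref{sec:three} we study these extensions in dimension three. Most of them are not modules over the functions on the cover. In Theorem \ref{thm:degeneration} we move the character to infinity and show that each one degenerates into such a module, and so into a line bundle on a surface of Hirzebruch \cite{Hirzebruch}. The Riemann--Roch theorem then rules out freeness when the signature of the surface is large compared with its degree. In Section \ref{sec:proofs} we deduce the two theorems above.

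The inequality between signature and degree in the last step is not new. It appears in Beauville's discussion of Ulrich bundles \cite{Beauville}, and Anghel \cite{Anghel1} applied it to Hirzebruch's surfaces to produce surfaces without Ulrich bundles. This was followed by rings without maximal Cohen--Macaulay modules \cite{Anghel2,OpenAI}. Those results do not apply here. Our covers are complete intersections, so they do carry such modules, and a logarithmic extension need not be a module over the cover at all.

\vspace{.05in}
\noindent\textbf{Conventions.} The structure group is always $GL(r,\C)$. Arrangements are central and essential. A \emph{very general} point of a connected complex manifold is one outside a countable union of proper closed analytic subsets. Theorem numbers in \cite{Bischoff} refer to the arXiv version.

\section{Logarithmic connections and free arrangements}\label{sec:arr}

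In this section we reduce the problem for arrangements to the indecomposable case, and we record the two properties of indecomposable free arrangements that will be needed.

Let $E$ be a holomorphic vector bundle. A flat connection $\nabla$ on the restriction of $E$ to the complement of $D$ is \emph{logarithmic} if $\nabla_v$ preserves $E$ for every vector field $v$ tangent to $D$. By Hartogs' theorem, it is enough to check this away from a subset of codimension two. Direct sums and tensor products of realizable representations are clearly realizable.

\begin{lemma}\label{lem:ext}
An extension of realizable representations is realizable.
\end{lemma}
\begin{proof}
Let $(E',\nabla')$ and $(E'',\nabla'')$ realize the subrepresentation and the quotient. The meromorphic connection $\mathcal{H}om(E'',E')(*D)$ is regular along the smooth part of $D$. By the comparison theorem \cite[Corollary 4.3-14]{Mebkhout}, the stalk of its de Rham complex at the origin computes the cohomology of the corresponding local system on the complement of $D$. Hence the extension class is represented by a germ of a closed meromorphic $1$-form $\eta$ with poles along $D$. For large $k$, the flat connection
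\[
\begin{pmatrix}\nabla'&\eta\\0&\nabla''\end{pmatrix}
\]
is logarithmic on $E'(kD)\oplus E''$, and it has the required monodromy.
\end{proof}

\subsection{Decomposable arrangements}

Let $\A$ be an arrangement in $V=\C^n$, with defining linear forms $\alpha_H$. For a flat $F$, the hyperplanes containing $F$ form an arrangement $\A_F$ in $V/F$, which is free if $\A$ is free \cite[Theorem 4.37]{OT}. A \emph{multiple flat} is a flat $p$ of codimension two with $\nu_p\geq3$.

\begin{definition}\label{def:dec}
The arrangement is \emph{decomposable} if $\A=\A_1\cup\A_2$, where the spans $M_i$ of the forms of $\A_i$ are proper subspaces of $V^*$, and either $M_1\cap M_2=0$ (a \emph{product}), or $M_1\cap M_2=\C\alpha_H$ for some $H\in\A_1\cap\A_2$ (a \emph{parallel connection}).
\end{definition}

In this situation $\A_i=\A_{F_i}$, where $F_i$ is the annihilator of $M_i$. By decomposing repeatedly we arrive at a list of indecomposable arrangements, which we call the \emph{factors}. A decomposable arrangement of rank three has $\kappa=3$, as one checks directly in both cases.

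\begin{proposition}\label{prop:dec}
Let $\A=\A_1\cup\A_2$ be a decomposition. The Riemann--Hilbert problem is solvable for $\A$ if and only if it is solvable for $\A_1$ and $\A_2$.
\end{proposition}
\begin{proof}
Let $U,U_1,U_2$ be the complements, and let $q_i:U\to U_i$ be the linear projections. For a product we have $U=U_1\times U_2$. For a parallel connection, the map $(q_1,q_2/\alpha_H)$ identifies $U$ with $U_1\times(U_2\cap\{\alpha_H=1\})$. In both cases, every irreducible representation of $\pi_1(U)$ has the form $q_1^*\rho_1\otimes q_2^*\rho_2$. This is realizable if $\rho_1$ and $\rho_2$ are, and Lemma \ref{lem:ext} takes care of the reducible representations. Conversely, a connection realizing $q_i^*\rho_i$ restricts, on a transversal slice through a general point of $F_i$ near the origin, to a connection realizing $\rho_i$.
\end{proof}

\subsection{Indecomposable free arrangements}

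Let $\mathcal R(\A)$ be the space of linear relations among the $\alpha_H$. Summing over the multiple flats gives a map
\[
\delta_\A:\bigoplus_p\mathcal R(\A_p)\to\mathcal R(\A).
\]
We use the following results of Yuzvinsky, Brandt--Terao and DiPasquale.

\begin{theorem}\label{thm:formal}
Let $\A$ be a free arrangement.
\begin{enumerate}
\item The map $\delta_\A$ is surjective \cite{Yuzvinsky}.
\item Its kernel is spanned by the kernels of the maps $\delta_{\A_F}$, for $F$ of codimension three \cite{BT}.
\item If $\delta_\A$ is injective, then $\A$ is supersolvable \cite[Section 6]{DiPasquale}.
\end{enumerate}
\end{theorem}

Say that two hyperplanes are \emph{adjacent} if their intersection is a multiple flat. This defines a graph with vertex set $\A$. We say that $\A$ is \emph{$2$-connected} if it has rank at least three and the graph is connected after the removal of any one vertex. In that case every hyperplane is adjacent to some other.

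\begin{lemma}\label{lem:comb}
Let $\A$ be an indecomposable free arrangement of rank $n\geq3$. Then $\A$ is $2$-connected. Furthermore, it has a flat $F$ of codimension three such that $\kappa(\A_F)<3$ and $\A_F$ is $2$-connected.
\end{lemma}
\begin{proof}
Suppose that $\A\setminus\{H\}$ is the disjoint union of non-empty sets $\mathcal B_1,\mathcal B_2$ with no edges between them, and let $\A_i=\mathcal B_i\cup\{H\}$. Every $\A_p$ lies in $\A_1$ or in $\A_2$. By Theorem \ref{thm:formal}(1), every relation is then the sum of a relation in $\A_1$ and a relation in $\A_2$. Hence $M_1\cap M_2=\C\alpha_H$, and $\A$ is decomposable. This proves the first claim.

Next suppose that $\kappa(\A_F)\geq3$ for all $F$ of codimension three. Since $\delta_{\A_F}$ is surjective, its kernel has dimension $3-\kappa(\A_F)$, and so it vanishes. By Theorem \ref{thm:formal}, $\delta_\A$ is injective and $\A$ is supersolvable. Thus there is a one-dimensional flat $G$ such that the intersection of any two hyperplanes not containing $G$ lies in a hyperplane containing $G$. Scale the forms $\alpha_1,\dots,\alpha_s$ which do not vanish on $G$ so that they agree on $G$. Each difference $\alpha_i-\alpha_j$ then defines a hyperplane of $\A$. If three of the $\alpha_i$ were independent, they would form with their differences an arrangement of type $A_3$. Its four multiple flats carry four relations spanning a space of dimension three, which contradicts injectivity. So the $\alpha_i$ span a space $M_2$ of dimension at most two, and $M_2$ meets the annihilator of $G$ in $0$ or in $\C(\alpha_1-\alpha_2)$. This is a decomposition of $\A$, a contradiction.

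Finally, if $\kappa(\A_F)<3$ then $\A_F$ is indecomposable and free, so it is $2$-connected.
\end{proof}

\begin{example}[Coxeter arrangements]\label{ex:cox}
The arrangement of an irreducible finite Coxeter group is free \cite{Saito,OT}, and it is indecomposable. Indeed, given a decomposition, let $\Phi_1$ be the set of roots outside $M_2$, and $\Phi_2$ the set of roots outside $M_1$. These sets are orthogonal, since otherwise a reflection would produce a root outside $M_1\cup M_2$. For a parallel connection along $H$, either $\alpha_H$ is orthogonal to $\Phi_1$, or it lies in the span of $\Phi_1$, because the reflection in $H$ preserves $\Phi_1$. In every case the root system splits.

For $F$ we may take the flat of any connected subdiagram with three nodes. The multiple flats and the values of $\kappa$ are as follows.
\[
\begin{array}{c|c|c|c}
\text{type}&|\A|&\text{multiplicities }\nu_p&\kappa\\\hline
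A_3&6&3\ (4\text{ times})&2\\
B_3&9&3\ (4\text{ times}),\ 4\ (3\text{ times})&-1\\
H_3&15&3\ (10\text{ times}),\ 5\ (6\text{ times})&-13
\end{array}
\]
\end{example}

\section{Local systems induced from Kummer covers}\label{sec:kummer}

In this section we construct a family of local systems, and we classify the logarithmic extensions of its very general member.

\subsubsection*{Set-up}

Let $\A$ be an arrangement in $V=\C^n$. Let $W$ be either the trivial group or a finite Coxeter group whose mirrors are the hyperplanes of $\A$. Let $X=V/W\cong\C^n$, and let $D\subset X$ be the image of the arrangement. Fix a $W$-invariant Hermitian product on $V$ and an integer $m\geq2$. The \emph{Kummer cover} is
\[
Y=\{(x,u)\in V\times\C^{\A}\ |\ u_H^m=\alpha_H(x)\text{ for all }H\},\qquad \pi:Y\to X.
\]
It is a cone, with $\C^*$ acting on $u$ with weight $1$ and on $x$ with weight $m$. Let $V^\circ\subset V^\times\subset V$ be the sets of points lying on no hyperplane and on at most one hyperplane, respectively. We use the same superscripts for their images in $X$ and their preimages in $Y$. The variety $Y^\times$ is smooth and connected, and its complement has codimension two in the complete intersection $Y$. Hence $Y$ is normal.

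Every element of $W$ permutes the $\alpha_H$ up to scalars, and so it lifts to $Y$. The group $\Gamma$ of all such lifts is an extension of $W$ by $(\Z/m)^{\A}$, and $Y^\circ\to X^\circ$ is a Galois covering with group $\Gamma$. The scalars in $\Gamma$ form a central subgroup $Z$ of order $cm$, where $c=|W\cap\{\pm1\}|$.

A \emph{boundary component} is a connected component $C$ of $Y^\times\setminus Y^\circ$. It lies over a single hyperplane $H$. Let $u=u_H$, and let $y\in H$ be the orthogonal projection of $x$. Then $(u,y)$ are local coordinates on $Y$ along $C$, and $(t,y)$ are local coordinates on $X$, where
\[
t=u^e,\qquad e=\begin{cases}m&\text{if }W=1,\\2m&\text{otherwise.}\end{cases}
\]
Elements of $\Gamma$ and of $\C^*$ carry these coordinates to one another, up to linear changes of $u$ and of $y$. The stabilizer $I_C\subset\Gamma$ of any point of $C$ is cyclic of order $e$. It fixes $y$ and rotates $u$. If $W\neq1$, its image in $W$ is generated by the reflection $s_H$.

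\subsection{A family of characters}

For a multiple flat $p$, let $\Sigma_p$ be the projectivization of the Kummer cover of $\A_p$. It is a smooth connected curve; for $\nu_p=3$ it is a Fermat curve. Let $B_p\subset\Sigma_p$ be the set where some coordinate vanishes, and let
\[
\varphi_p=[u_H]_{H\supset p}:Y^\times\to\Sigma_p .
\]
Let $\M_p$ be the group of pairs $(L_p,\nabla_p)$, where $L_p$ is a line bundle of degree zero on $\Sigma_p$ and $\nabla_p$ is a connection with logarithmic poles along $B_p$. It is a connected algebraic group, an extension of $\operatorname{Pic}^0(\Sigma_p)$ by $H^0(\Omega^1_{\Sigma_p}(\log B_p))$. Monodromy makes it a covering of the torus of characters of $\pi_1(\Sigma_p\setminus B_p)$. Define
\[
\M=\C^{\A}\times\prod_p\M_p .
\]
A point $\mu=((r_H),(L_p,\nabla_p))\in\M$ determines a $\C^*$-equivariant line bundle on $Y^\times$ with an invariant logarithmic flat connection:
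\[
L_\mu=\bigotimes_p\varphi_p^*L_p,\qquad\nabla_\mu=\bigotimes_p\varphi_p^*\nabla_p+\sum_Hr_H\,d\log u_H .
\]
Let $\chi_\mu$ be its monodromy character on $Y^\circ$. Let $\rho_\mu$ be the monodromy of the flat bundle $(\pi_*L_\mu)^Z$ on $X^\circ$. This is the representation induced from the corresponding character of $\pi_1(Y^\circ/Z)$.

The points $\mu$ with real $r_H$ and unitary $\nabla_p$ form a totally real submanifold of $\M$ of maximal dimension. A proper analytic subset meets it in a set of measure zero. Hence \emph{a property of very general $\mu$ holds for some $\mu$ such that $\rho_\mu$ is unitary.}

We call the following linear forms $\ell$ \emph{special}: the coordinates $u_J$, and the forms $u_J-\zeta u_{J'}$ such that $\alpha_J-\zeta^m\alpha_{J'}$ defines a third hyperplane of $\A$. They do not vanish on $Y^\circ$. In the second case, $d\log\ell-d\log u_{J'}$ is pulled back from a logarithmic form on $(\Sigma_p,B_p)$, where $p=J\cap J'$. Therefore, for any linear combination $\omega$ of the forms $d\log\ell$, there is a line in $\M$ through $\mu$ whose points give the connections $\nabla_\mu+\lambda\omega$ on the fixed bundle $L_\mu$. We write it as $\mu+\lambda\omega$.

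\subsection{Separation of the sheets}

A very general character distinguishes the sheets of $Y/Z$ which lie over a point of $D$. This follows from the next lemma.

\begin{lemma}\label{lem:sep}
Assume that $\A$ is $2$-connected. Let $C$ be a boundary component and let $g\in\Gamma$. If $g^*\ell/\ell$ restricts to a non-zero constant on $C$ for every special $\ell$, then $g\in ZI_C$.
\end{lemma}
\begin{proof}
Let $C$ lie over $H$, and let $w\in W$ be the image of $g$. Taking $\ell=u_H$ shows that $wH=H$. Taking $\ell=u_J$ for $J\neq H$ shows that $\alpha_J|_H$ is an eigenvector of $w|_H$. If $J$ and $J'$ are adjacent, their eigenvalues agree: either the two restricted forms are proportional, or their span contains a third such eigenvector which is proportional to neither. By $2$-connectedness, $w|_H$ is a scalar. Hence $w\in\{\pm1,\pm s_H\}$, so $w$ is the image of an element of $ZI_C$. The hypothesis is unchanged if we multiply $g$ on the right by such an element, and so we may assume that $w=1$.

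Now $g^*u_J=c_Ju_J$ for some $m$-th roots of unity $c_J$. Let $J,J'\neq H$ be adjacent, and let $v=u_J/u_{J'}$. If $H\not\supset J\cap J'$, then $v$ is non-constant on $C$. For a special form $\ell=u_J-\zeta u_{J'}$, the function
\[
g^*\ell/\ell=(c_Jv-\zeta c_{J'})/(v-\zeta)
\]
is constant on $C$ only if $c_J=c_{J'}$. If $H\supset J\cap J'$, then $v$ equals a constant $\zeta$ on $C$, and $\ell=u_J-\zeta u_{J'}$ is special. Since $\ell$ vanishes on $C$, so does $g^*\ell$, and again $c_J=c_{J'}$. By $2$-connectedness, all $c_J$ with $J\neq H$ are equal. So $g$ is the product of a scalar and a rotation of $u_H$.
\end{proof}

\begin{corollary}\label{cor:sep}
Assume that $\A$ is $2$-connected and that $\mu$ is very general. Then for every $C$ and every $g\notin ZI_C$, there is a loop $\gamma$ in a punctured tubular neighbourhood of $C$ such that $\chi_\mu(g\gamma)\neq\chi_\mu(\gamma)$.
\end{corollary}
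\begin{proof}
By Lemma \ref{lem:sep}, some function $f=g^*\ell/\ell$ either has a zero or pole along $C$, or restricts to a non-constant unit on $C$. A non-constant unit has a zero or pole on a smooth compactification. So in both cases there is a loop $\gamma$ with $\int_\gamma d\log f\neq0$. The holomorphic function $\mu\mapsto\chi_\mu(g\gamma)/\chi_\mu(\gamma)$ is then non-constant along the lines $\mu+\lambda\,d\log\ell$.
\end{proof}

\subsection{Classification of logarithmic extensions}

Near each point of a boundary component $C$, the bundle $L_\mu$ has a generator $\sigma$, unique up to a constant, such that $\nabla_\mu\sigma=a\,\frac{du}{u}\,\sigma$. Here $a$ is the residue along $C$. We call $\sigma$ a \emph{normalized generator}.

\begin{definition}
A \emph{system of exponents} $K$ assigns to each boundary component $C$ a set $K_C\subset\Z$ which is bounded below, contains all large integers, and satisfies $K_C+e\subset K_C$. The sheaf $\E(\mu,K)$ on $X$ consists of the holomorphic sections of $L_\mu$ over $Y^\circ$ whose Laurent expansion at every point of every $C$ has the form
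\[
\sum_{k\in K_C}f_k(y)\,u^k\sigma .
\]
\end{definition}

There are countably many systems of exponents. The sheaf $\E(\mu,K)$ is a $\C^*$-equivariant $\OO_X$-module, and it is the direct image of its restriction to $X^\times$. On $X^\times$ it is locally free, with basis given by the sections $u^k\sigma$ with $k\in K_C\setminus(K_C+e)$ on each sheet. It is a module over $\pi_*\OO_Y$ only if each $K_C$ is a half-line.

\begin{theorem}\label{thm:lattices}
Assume that $\A$ is $2$-connected and that $\mu$ is very general. If a logarithmic flat connection $(E,\nabla)$ realizes $\rho_\mu$, then near the origin $E\cong\E(\mu,K)^Z$ for some system of exponents $K$.
\end{theorem}
\begin{proof}
We may assume that $E$ is defined on the image of a ball in $V$, and we replace $X$ and $Y$ by this neighbourhood and its preimage. Because of the dilations, this affects neither the set of boundary components nor Corollary \ref{cor:sep}. Identify $E|_{X^\circ}$ with $(\pi_*L_\mu)^Z$.

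Let $x_0\in D\cap X^\times$, and let $c_1,\dots,c_s$ represent the $Z$-orbits in $\pi^{-1}(x_0)$. Let $\sigma_j$ be a normalized generator at $c_j$, with residue $a_j$. We view $u^k\sigma_j$ as a section of $E$ near $x_0$, away from $D$, by extending it $Z$-invariantly and by zero on the other sheets. It satisfies
\[
\nabla(u^k\sigma_j)=\frac{a_j+k}{e}\,\frac{dt}{t}\,u^k\sigma_j .
\]
So it spans a local subsystem $\Lambda_{j,k}$ of rank one, which depends only on $k$ modulo $e$. Near $x_0$, the local system of $E$ is the direct sum of the $\Lambda_{j,k}$.

Let $\Pi$ be the fundamental group of a punctured tubular neighbourhood of the component of $D\cap X^\times$ through $x_0$. We claim that \emph{every $\Pi$-invariant subspace of the fibre is a sum of lines $\Lambda_{j,k}$.} Let $\Pi'\subset\Pi$ be the subgroup of loops with closed lifts to $Y$. Since the meridian is central in $\Pi$, an element of $\Pi'$ acts on $\bigoplus_k\Lambda_{j,k}$ by a scalar, namely the value of $\chi_\mu$ on any of its lifts starting near $c_j$. For $i\neq j$ we have $c_i=gc_j$ with $g\notin ZI_C$, where $C\ni c_j$. By Corollary \ref{cor:sep}, the resulting characters of $\Pi'$ are pairwise distinct. For fixed $j$, the meridian acts on the $e$ lines $\Lambda_{j,k}$ with distinct eigenvalues. This proves the claim.

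We now use Levelt's filtration \cite{Levelt}. In a frame of $E$ which is flat in the $y$-directions, $\nabla$ is a Fuchsian system in the variable $t$ alone. Its monodromy is semisimple, so it can be linearized (see \cite[Theorem 4.8]{Bischoff}). Thus $E$ has a frame $f_i$ with $\nabla f_i=\beta_i\frac{dt}{t}f_i$. For $\beta\in\C$, let $\mathcal V_\beta$ be the space of multivalued flat sections $v$ such that $t^\beta v$ is a single-valued holomorphic section of $E$. It is spanned by the $t^{-\beta_i}f_i$ with $\beta-\beta_i\in\Z_{\geq0}$. The definition does not depend on the local equation $t$ of $D$. Hence the spaces $\mathcal V_\beta$ form a local subsystem on the punctured tubular neighbourhood, and by the claim each is a sum of lines $\Lambda_{j,k}$.

The spaces $t^\beta\mathcal V_\beta$ generate $E$. It follows that $E$ is generated by those sections $u^k\sigma_j$ which it contains. The set $\{k\ |\ u^k\sigma_j\in E\}$ is bounded below, is stable under adding $e$, and meets every class modulo $e$. It is locally constant as $c_j$ moves, so it depends only on the boundary component $C\ni c_j$. Call it $K_C$. Then $E=\E(\mu,K)^Z$ on $X^\times$, and Hartogs' theorem extends this equality to $X$.
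\end{proof}

\subsection{Restriction to a slice}

Let $F\neq0$ be a flat of codimension three, and let $W_F\subset W$ be its pointwise stabilizer. We apply the preceding constructions to $\A_F$ and $W_F$, acting on $F^\perp$, and mark the results with a subscript $F$. In the next statement no invariants are taken on the slice. This is the reason why the final result is stronger in rank $n\geq4$ than in rank three.

\begin{proposition}\label{prop:slice}
There is a surjective holomorphic homomorphism $\M\to\M_F$, $\mu\mapsto\mu_F$, with the following property. If $\E(\mu,K)^Z$ is locally free near the origin, then $\E(\mu_F,K_F)$ is free at the origin of $X_F$ for some system of exponents $K_F$.
\end{proposition}
\begin{proof}
Choose a general point $z\in F$ near the origin. Its stabilizer in $W$ is $W_F$, so the map $v\mapsto z+v$ embeds the germ $(X_F,0)$ as a transversal slice in $X$. Let $y_0\in Y$ lie over $z$. The coordinates $u_J$ with $J\not\supset F$ are non-zero at $y_0$. Hence the germ at $y_0$ of the preimage of the slice is $(Y_F,0)$, and $\pi$ restricts to $\pi_F$.

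We restrict $(L_\mu,\nabla_\mu)$ to this germ. The factors with $p\supset F$ give the corresponding factors for $\A_F$. If $p\not\supset F$, then $\varphi_p$ is holomorphic at $y_0$, and at most one hyperplane $H$ contains both $p$ and $F$. The factor $\varphi_p^*(L_p,\nabla_p)$ is then trivial near $y_0$ if there is no such $H$. Otherwise it is isomorphic to $(\OO,d+a\,d\log u_H)$, where $a$ is the residue of $\nabla_p$ at $\varphi_p(y_0)$. The terms $r_J\,d\log u_J$ with $J\not\supset F$ are exact near $y_0$. So the restriction is isomorphic to $(L_{\mu_F},\nabla_{\mu_F})$, where $\mu_F$ is obtained by keeping the pairs $(L_p,\nabla_p)$ with $p\supset F$ and adding these residues to the $r_H$. The map $\mu\mapsto\mu_F$ is clearly a surjective homomorphism.

Now restrict the vector bundle $\E(\mu,K)^Z$ to the slice. Over $X_F^\times$ it still has local bases made of sections $u^k\sigma$. It is therefore a direct sum indexed by the $Z$-orbits in the fibre through $y_0$. Since $y_0\neq0$, the group $Z$ acts freely on this fibre. So the summand belonging to $y_0$ is $\E(\mu_F,K_F)$, with $K_F$ inherited from $K$. By Hartogs' theorem the decomposition extends over the origin, and a direct summand of a free module over a local ring is free.
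\end{proof}

\section{The obstruction in dimension three}\label{sec:three}

Throughout this section we assume that $n=3$ and that $\A$ is $2$-connected. Let $N=|\A|$. Fix a divisor $b$ of $|Z|$, and let $Z_b\subset Z$ be the subgroup of order $b$. Our goal is the following theorem.

\begin{theorem}\label{thm:three}
Suppose that
\begin{equation}\label{eq:ineq}
(3-\kappa(\A))\,m^2+N-\sum_p(\nu_p+1)>3b^2,
\end{equation}
where the sum is over the multiple flats. Then for very general $\mu$ and every system of exponents $K$, the sheaf $\E(\mu,K)^{Z_b}$ is not free at the origin.
\end{theorem}

Let $R=\C[V]^W$. It is a polynomial ring in three variables, graded by the action of $\C^*$ on $Y$. For a finitely generated graded $R$-module $Q$, we write $P_Q$ for the quasi-polynomial which agrees with $\dim Q_k$ for large $k$.

Let $M$ be the graded module of algebraic sections of $L_\mu$ over $Y^\circ$. Given an integer $k_C$ for each boundary component, let
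\[
M(\mathbf k)=\{f\in M\ |\ \operatorname{ord}_Cf\geq k_C\text{ for all }C\}.
\]
This is a finitely generated reflexive graded $\C[Y]$-module. We first treat these modules, which correspond to the case where each $K_C$ is a half-line.

\subsection{Line bundles on Hirzebruch's surface}

We recall the construction of \cite{Hirzebruch}. The projectivization $\overline Y\subset\mathbb P^{N-1}$ of $Y$ is a normal surface of degree $m^{N-3}$. Its singular points lie over the multiple points $p\in\mathbb P(V)$, and they are cones over the curves $\Sigma_p$. Blowing them up gives a smooth surface $\tilde Y$. Let $h$ be the pullback to $\tilde Y$ of $\OO(1)$, so that $h^2=m^{N-3}$. The maps $\varphi_p$ extend to $\tilde Y$, and hence so does $L_\mu$. If $\Sigma$ is an exceptional curve over $p$, then $\varphi_p|_\Sigma$ is an isomorphism and the other maps $\varphi_q$ are constant on $\Sigma$. Thus $L_\mu|_\Sigma\cong L_p$.

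Let $P$ be the blow-up of $\mathbb P(V)$ at the $s$ multiple points, and let $B_i$ be the components of the total transform of the arrangement. Then $\tilde Y\to P$ is a Galois cover of degree $m^{N-1}$, branched to order $m$ along each $B_i$. The Hurwitz formulas for the canonical class $K_{\tilde Y}$ and the Euler number $c_2$, together with adjunction on $P$, compute the signature $\tau$ of $\tilde Y$:
\[
3\tau=K_{\tilde Y}^2-2c_2=m^{N-1}\Big(3(1-s)-(1-m^{-2})\sum_iB_i^2\Big).
\]
Since $\sum_iB_i^2=N-\sum_p(\nu_p+1)$, the left hand side of \eqref{eq:ineq} equals $3\tau/h^2$. In other words, \eqref{eq:ineq} says that
\begin{equation}\label{eq:sig}
\tau>b^2h^2 .
\end{equation}

\begin{proposition}\label{prop:RR}
Assume \eqref{eq:ineq}. For very general $\mu$ and every $\mathbf k$, there is $k\in b\Z$ such that $P_{M(\mathbf k)}(k)<0$.
\end{proposition}
\begin{proof}
The components $C$ define curves $\overline C$ on $\tilde Y$. Let
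\[
\tilde L=L_\mu\Big(-\sum_Ck_C\overline C+\sum_\Sigma j_\Sigma\Sigma\Big),
\]
where the integers $j_\Sigma$ are chosen so that on each exceptional curve $\Sigma$, of genus $g$, we have
\[
g-1\leq\deg\tilde L|_\Sigma<g-1-\Sigma^2 .
\]
These integers do not depend on $\mu$. Each bundle $\tilde L(j\Sigma)|_\Sigma$ is the product of $L_p$ with a line bundle independent of $\mu$. A general line bundle on $\Sigma$ has no $H^1$ in degree at least $g-1$, and no $H^0$ in degree at most $g-1$. So for $\mu$ in a dense Zariski open set, depending on $\mathbf k$, we have
\[
H^0(\Sigma,\tilde L(j\Sigma))=0\quad(j\geq1),\qquad H^1(\Sigma,\tilde L(-j\Sigma))=0\quad(j\geq0).
\]
The first vanishing shows that a rational section of $\tilde L\otimes h^k$ which is regular off the exceptional curves is regular everywhere. Therefore
\begin{equation}\label{eq:sections}
M(\mathbf k)_k=H^0(\tilde Y,\tilde L\otimes h^k).
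\end{equation}
By the theorem on formal functions, the second vanishing shows that $\tilde L$ has no higher direct images on $\overline Y$. Serre vanishing on $\overline Y$ then gives $P_{M(\mathbf k)}(k)=\chi(\tilde Y,\tilde L\otimes h^k)$.

Let $\xi=c_1(\tilde L)+kh-\frac12K_{\tilde Y}$, and write $\xi\cdot h=(k-k_0)h^2$ with $k_0\in\mathbb Q$. Noether's formula gives $\chi(\OO_{\tilde Y})-\frac18K_{\tilde Y}^2=-\frac18\tau$. By the Riemann--Roch and Hodge index theorems,
\[
P_{M(\mathbf k)}(k)=\frac{\xi^2}{2}-\frac\tau8\leq\frac{(k-k_0)^2h^2}{2}-\frac\tau8 .
\]
Choose $k\in b\Z$ with $|k-k_0|\leq b/2$. The right hand side is then negative by \eqref{eq:sig}.
\end{proof}

\subsection{The graded module of an extension}

Now fix a system of exponents $K$. Let $Q=Q(\mu,K)$ be the set of elements of $M$ which are sections of $\E(\mu,K)$. It is a graded $R$-submodule. Choose an integer $d>0$ such that every $K_C$ is bounded below by $-d$ and contains all integers $k\geq d$. Then
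\[
M^-\subset Q\subset M^+,\qquad\text{where }M^\pm=M(\mp d,\dots,\mp d).
\]

\begin{lemma}\label{lem:positive}
If $\E(\mu,K)^{Z_b}$ is free at the origin, then $P_Q(k)\geq0$ for all $k\in b\Z$.
\end{lemma}
\begin{proof}
Since $Y$ is normal and $M^+$ is reflexive, the stalk $\E(\mu,K)_0$ is contained in $M^+\otimes_R\OO_{X,0}$. Let $f$ be an element of the stalk. Averaging over the circle in $\C^*$ shows that its homogeneous components lie in $Q$. Their partial sums approximate $f$ modulo arbitrarily high powers of the maximal ideal. By Krull's intersection theorem, $f\in Q\otimes_R\OO_{X,0}$. Thus $\E(\mu,K)_0=Q\otimes_R\OO_{X,0}$.

Taking $Z_b$-invariants, we see that $\bigoplus_{k\in b\Z}Q_k$ is a free graded $R$-module. So on $b\Z$ the function $P_Q$ is a sum of translates of $P_R$. If $d_1,d_2,d_3$ are the degrees of the generators of $R$, then the reciprocity formula for a polynomial ring in three variables reads
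\[
P_R(k)=\dim R_k+\dim R_{-k-d_1-d_2-d_3}\qquad(k\in\Z).
\]
This is non-negative.
\end{proof}

\subsection{Degeneration}

It remains to compare a general system of exponents with one made of half-lines. For this we describe $Q$ algebraically.

Let $\Bbbk_C$ be the function field of $C$. Expanding in $u$ at fixed $y$ embeds $\C(Y)$ in $\Bbbk_C((u))$, and it sends $R$ into $\Bbbk_C[[u^e]]$. Choose a rational section $s_C$ of $L_\mu$ which is a generator at the general point of $C$, and write
\[
(\nabla_\mu)_{u\partial_u}s_C=\Big(\sum_{i\geq0}a_iu^i\Big)s_C,\qquad a_i\in\Bbbk_C .
\]
Up to a function of $y$, the normalized generator is $\exp(-\sum_{i\geq1}a_iu^i/i)\,s_C$. Therefore an element $f\in M$ lies in $Q$ if and only if, for all $C$, the series
\begin{equation}\label{eq:eps}
\epsilon_C(f)=\exp\Big(\sum_{i\geq1}\frac{a_iu^i}{i}\Big)\frac{f}{s_C}\in\Bbbk_C((u))
\end{equation}
involves only the powers $u^k$ with $k\in K_C$.

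\begin{theorem}\label{thm:degeneration}
For very general $\mu$ and every system of exponents $K$, there are integers $\mathbf k=(k_C)$ such that
\[
P_{Q(\mu,K)}(k)\leq P_{M(\mathbf k)}(k)\qquad\text{for all }k\in\Z .
\]
\end{theorem}
\begin{proof}
There are countably many $K$, so we may fix one. The idea is to replace $\mu$ by $\mu+\lambda\omega$ and let $\lambda$ tend to infinity.

\textbf{Step 1: the general dimension.} Fix a degree $k$. By \eqref{eq:sections} and base change, the spaces $M^+_k$ form a vector bundle over a dense Zariski open subset of $\M$. Inside $M^+_k$, the subspace $Q_k$ is defined by the vanishing of finitely many coefficients of the series \eqref{eq:eps}. These coefficients are rational functions on $C$ which depend linearly on $f$ and rationally on $\mu$. Hence $\dim Q(\mu,K)_k$ is constant on a dense Zariski open subset of $\M$. We assume that $\mu$ lies in this subset for every $k$. For any $\omega$ and any $k$, it follows that
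\begin{equation}\label{eq:constant}
\dim Q(\mu+\lambda\omega,K)_k=\dim Q(\mu,K)_k\quad\text{for all but finitely many }\lambda .
\end{equation}

\textbf{Step 2: the direction.} Let $\omega$ be a linear combination of the forms $d\log\ell$, with $\ell$ special. Along $C$, write $\omega(u\partial_u)=\sum_{i\geq0}\omega_iu^i$, and let $\phi_C=\sum_{i\geq1}\omega_iu^i/i$. Replacing $\mu$ by $\mu+\lambda\omega$ leaves $M$ unchanged and replaces $\epsilon_C$ by $e^{\lambda\phi_C}\epsilon_C$.

Suppose that $C$ lies over $H$, and choose $J$ adjacent to $H$. There is a special form $\ell=u_H-\zeta u_J$. Since $u_J$ is a series in $u^m$ and $m\geq2$, the form $d\log\ell$ has $\omega_1=-1/(\zeta u_J|_C)\neq0$. So by taking a general combination, we may assume that $\phi_C$ has order exactly one in $u$ for every $C$.

\textbf{Step 3: the limit along $C$.} Let
\[
T_C=u^{-d}\Bbbk_C[[u]]\,/\,u^d\Bbbk_C[[u]],
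\]
and let $S_C\subset T_C$ be the $\Bbbk_C$-span of the $u^k$ with $k\in K_C$. It is an $R$-submodule, because $K_C+e\subset K_C$. Multiplication by $\phi_C$ is nilpotent on $T_C$, so $e^{\lambda\phi_C}$ is polynomial in $\lambda$. Define
\[
\mathcal S_C=\{\xi\in T_C[\lambda]\ |\ e^{\lambda\phi_C}\xi\in S_C[\lambda]\}.
\]
This is a module over both $\Bbbk_C[\lambda]$ and $R[\lambda]$. For a module of polynomials in $\lambda$, we denote by $\ini(\cdot)$ the module consisting of zero and the leading coefficients of its elements.

The module $\mathcal S_C$ is stable under the operator $\partial_\lambda+\phi_C$. If $\xi$ has leading term $\xi_r\lambda^r$, then
\[
(\partial_\lambda+\phi_C)\xi=\phi_C\xi_r\lambda^r+\text{lower terms}.
\]
Hence the subspace $\ini(\mathcal S_C)$ is stable under multiplication by $\phi_C$. Since $\phi_C$ has order one, it generates the algebra $\Bbbk_C[[u]]/(u^{2d})$. So $\ini(\mathcal S_C)$ is stable under $u$, and therefore
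\[
\ini(\mathcal S_C)=u^{k_C}\Bbbk_C[[u]]\,/\,u^d\Bbbk_C[[u]]
\]
for an integer $k_C$ with $|k_C|\leq d$. This defines $\mathbf k$.

\textbf{Step 4: the global limit.} The maps $\epsilon_C$ embed the graded $R$-module $T=M^+/M^-$ in $\bigoplus_CT_C$. By the Chinese remainder theorem, $\bigoplus_CT_C$ is the localization of $T$ at the elements of $R$ which do not vanish on any component of $D$. Let
\[
\mathcal Q=T[\lambda]\cap\bigoplus_C\mathcal S_C .
\]
A polynomial in $T[\lambda]$ belongs to $\mathcal Q$ if and only if its value at every $\lambda$ lies in $Q(\mu+\lambda\omega,K)/M^-$. So $\mathcal Q$ is a graded $R[\lambda]$-module. Let $Q'\subset M^+$ be the preimage of $\ini(\mathcal Q)$, which is a graded $R$-module.

In each degree $k$, the $\C[\lambda]$-module $\mathcal Q_k$ is the kernel of a polynomial family of linear maps on the finite-dimensional space $T_k$. Its rank is the dimension of the kernel at a general value of $\lambda$, and it also equals $\dim\ini(\mathcal Q_k)$. By \eqref{eq:constant}, we get $\dim Q'_k=\dim Q_k$ for all $k$. In particular $P_{Q'}=P_Q$.

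By Step 3, we have $Q'\subset M(\mathbf k)$. Conversely, let $f\in M(\mathbf k)$. If its class in $T$ is non-zero, this class is the leading coefficient of some $\xi\in\bigoplus_C\mathcal S_C$. There is $r\in R$, not vanishing on any component of $D$, such that $r\xi\in T[\lambda]$. Then $r\xi\in\mathcal Q$, and so $rf\in Q'$. The quotient $M(\mathbf k)/Q'$ is thus supported on $D$, but not on a whole component of $D$. Its support has dimension at most one, so its Hilbert function is eventually periodic. Hence $P_{M(\mathbf k)}-P_Q$ is a periodic function which is non-negative for large $k$, and therefore for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Theorem \ref{thm:degeneration} and Proposition \ref{prop:RR}, there is $k\in b\Z$ with $P_Q(k)<0$. The result now follows from Lemma \ref{lem:positive}.
\end{proof}

\section{Non-existence theorems}\label{sec:proofs}

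In this section we combine the results of Sections \ref{sec:kummer} and \ref{sec:three}. The following criterion does not require the arrangement to be free. Recall that $c=|W\cap\{\pm1\}|$.

\begin{theorem}\label{thm:criterion}
Let $\A$ be a $2$-connected arrangement of rank $n$, and let $W$ and $D$ be as in Section \ref{sec:kummer}. Assume one of the following:
\begin{enumerate}
\item $n\geq4$, and there is a flat $F$ of codimension three such that $\A_F$ is $2$-connected and $\kappa(\A_F)<3$;
\item $n=3$ and $\kappa(\A)<3-3c^2$.
\end{enumerate}
Then for all large $m$ and very general $\mu$, the representation $\rho_\mu$ is not realizable. In particular, there is an irreducible unitary representation which is not realizable.
\end{theorem}
\begin{proof}
If $\rho_\mu$ were realizable, then by Theorem \ref{thm:lattices} some sheaf $\E(\mu,K)^Z$ would be locally free near the origin.

In the first case, Proposition \ref{prop:slice} would give a sheaf $\E(\mu_F,K_F)$ which is free at the origin. The point $\mu_F$ is very general because $\M\to\M_F$ is surjective. For large $m$, the inequality \eqref{eq:ineq} holds for $\A_F$ with $b=1$. This contradicts Theorem \ref{thm:three}.

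In the second case, \eqref{eq:ineq} holds for large $m$ with $b=|Z|=cm$, and again we contradict Theorem \ref{thm:three}.

Finally, we may choose $\mu$ so that $\rho_\mu$ is unitary. It is then a direct sum of irreducible unitary representations, and they cannot all be realizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For an indecomposable free arrangement of rank at least four, Lemma \ref{lem:comb} provides the hypotheses of Theorem \ref{thm:criterion}(1), and we take $W=1$. By Example \ref{ex:cox}, the same hypotheses hold for an irreducible Coxeter group $W$ of rank at least four.

A free arrangement of rank three with $\kappa<0$ is indecomposable, and hence $2$-connected. So Theorem \ref{thm:criterion}(2) applies with $W=1$ and $c=1$. For the group $H_3$ we have $c=2$ and $\kappa=-13<-9$, so it applies there as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
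By Proposition \ref{prop:dec}, the problem is solvable for $\A$ if and only if it is solvable for each factor. It is solvable in rank at most two \cite{Deligne,Kita,Mebkhout}. A factor of rank three has $\kappa\leq2$ by Lemma \ref{lem:comb}, and hence $\kappa<0$ by hypothesis. So Theorem \ref{thm:main} applies to every factor of rank at least three.
\end{proof}

\begin{example}[Braid groups]
Let $\A$ be the arrangement of type $A_{k-1}$, with $k\geq5$, and let $F$ be the flat $x_1=x_2=x_3=x_4$. For $\A_F$ and $b=1$, the inequality \eqref{eq:ineq} reads $m^2-10>3$. So we may take $m=4$. The curves $\Sigma_p$ are Fermat quartics, one for each triple of strands, and $\chi_\mu$ is a product of characters pulled back from these curves and from the coordinates $(x_i-x_j)^{1/4}$. Taking $W=1$ and $W=S_k$ gives non-realizable representations of the pure braid group and of the braid group. For $k=5$ and $W=S_5$ we recover the example of the introduction. There the obstruction is located along the curve of quintics with a root of multiplicity four.
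\end{example}

\begin{example}[$H_3$]
The discriminant of $H_3$ is a free divisor in $\C^3$, homogeneous for the weights $(1,3,5)$, and it is one of the seventeen divisors classified in \cite{Sekiguchi}. With $b=2m$, the inequality \eqref{eq:ineq} reads $16m^2-61>12m^2$, so again $m=4$ suffices. Hence the moduli stacks of \cite[Theorem 5.11]{Bischoff}, taken over all residues, do not surject onto the stack of local systems on the complement. Three is the smallest dimension in which this can happen.
\end{example}

\begin{remark}\label{rem:open}
Among irreducible finite Coxeter groups, the cases left undecided are the arrangement of type $A_3$ and the discriminants of types $A_3$ and $B_3$. In these cases, and for the factors excluded in Theorem \ref{thm:class}, the inequality \eqref{eq:ineq} with $b=|Z|$ fails for every $m$. We do not know whether the Riemann--Hilbert problem is solvable for them.
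\end{remark}

\end{document}
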